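\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Omin}{\overline{\mathcal{O}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
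\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducible symplectic varieties via Prym involutions]{Irreducible symplectic varieties via Prym involutions: Betti numbers, singularities and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every integer \(4\leq b\leq 23\) is the second Betti number of \(\Q\)-factorial terminal irreducible symplectic varieties with simply connected regular locus in infinitely many dimensions, and in all large even dimensions if \(b\neq 22\). We also compute the Beauville--Bogomolov--Fujiki lattices of Carini's varieties attached to del Pezzo surfaces of degree \(d\), and prove that they are orbifolds exactly when \(d=1,2,3,9\).
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about irreducible symplectic varieties is which second Betti numbers occur, and in which dimensions. It is most meaningful for \(\Q\)-factorial terminal varieties with simply connected regular locus, as these are neither contractions nor quasi-\'etale quotients of other examples. Carini~\cite{Car} recently realised each value \(16\leq b_2\leq 24\) by a \(\Q\)-factorial terminal variety, in the single dimension \(2b_2-28\). We improve his theorem in two ways: we produce infinite series over a larger range of \(b_2\), and we determine the finer invariants of his examples.

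\smallskip
Let \(f\colon S\to T\) be the quotient of a K3 surface by an anti-symplectic involution \(\iota\) with non-empty fixed curve \(R\). For an ample class \(L\) on \(T\), set \(H=f^*L\) and \(\vv=(0,H,-L^2)\). The Beauville--Mukai system \(\pi\colon M=M_\vv(S,H)\to|H|\) carries the symplectic \emph{Prym involution}
\[
\tau(F)=\mathcal{E}xt^1(\iota^*F,\OO_S(-H)).
\]
The component \(P\) of the fixed locus which dominates \(f^*|L|\) is the relative Prym variety. Applied to sufficiently positive \(L\), this construction gives our first result.

\begin{thmx}\label{thm:A}
Let \(4\leq b\leq 23\). There is a \(\Q\)-factorial terminal irreducible symplectic variety \(Y\) of dimension \(2n\), with a Lagrangian fibration \(Y\to\PP^n\) and with
\[
b_2(Y)=b,\qquad \pi_1(Y^\reg)=\{1\},
\]
in each of the following cases:
\begin{enumerate}
\item \(b\neq 22\) and \(n\) is sufficiently large;
\item \(b=22\) and \(n+1\) is a product of two integers \(\geq 6\); these \(n\) have density one.
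\end{enumerate}
\end{thmx}

The lower bound on \(b\) is optimal, since a projective Lagrangian fibration forces \(b_2\geq4\).

\smallskip
Now let \(T\) be a del Pezzo surface of degree \(d\), let \(L=-K_T\), and let \(f\) be very general. Carini's theorem~\cite[Thm.~5.2]{Car} states that \(X=M/\langle\tau\rangle\) has a unique \(\Q\)-factorial terminalisation \(\tX\). It is an irreducible symplectic variety of dimension \(2d+2\) with \(b_2=15+d\) and at least \(2^{2d+2}\) isolated singular points. Let \(\Omin\subset\mathfrak{so}_8\) be the closure of the minimal nilpotent orbit. Let \(I_{p,q}=\langle1\rangle^p\oplus\langle-1\rangle^q\), and let \(D_{p,q}\subset I_{p,q}\) be the sublattice of vectors of even square.

\begin{thmx}\label{thm:B}
Let \(2\leq d\leq 9\) and \(N_d=2^{d+1}(2^{d+2}-1)\).
\begin{enumerate}
\item The fixed locus of \(\tau\) is the disjoint union of \(P\) and exactly \(N_d\) points.
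\item The regular locus of \(\tX\) is simply connected.
\item If \(d=2,3,9\), then \(\tX^\sing\) consists of \(N_d\) points of type \(\C^{2d+2}/\{\pm1\}\). If \(4\leq d\leq 8\), then \(\tX\) has singularities of type \(\Omin\times\C^{2d-8}\) and is not an orbifold.
\item Write \(d+2=i+4j\) with \(0\leq i\leq3\), and scale the Beauville--Bogomolov--Fujiki form so that \(\int_{\tX}x^{2d+2}=2^d(2d+1)!!\,q(x)^{d+1}\). Then
\[
(H^2(\tX,\Z),q)\cong U(2)^{i}\oplus E_8(-2)^{j}\oplus D_{3-i,\,10-4j}.
\]
This form is primitive for \(d\leq 8\), and is twice \(I_{3,21}\) for \(d=9\).
\end{enumerate}
\end{thmx}

For \(d=1\) these formulae return the known invariants of orbifolds of Nikulin type: \(28\) singular points, Fujiki constant \(6\), and the lattice of~\cite{Men}. Part (i) answers the question in~\cite[Rmk.~4.9]{Car} negatively. In particular, for \(d=2\) there are \(120\) isolated fixed points, and not the \(64\) quoted there from~\cite{MT}. Parts (i) and (iii) determine the degrees in which \(\tX\) is smooth along its exceptional divisor, an issue raised in~\cite[Rmk.~5.3]{Car}.

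\subsection*{Relation to previous work}

Relative Prym varieties go back to Markushevich--Tikhomirov~\cite{MT} and Arbarello--Sacc\`a--Ferretti~\cite{ASF}. Brakkee et al.~\cite{BCG} construct them in general and obtain infinite series of irreducible symplectic varieties, but leave their Betti numbers open. From these papers we take the construction, the dominant map from a Hilbert scheme, and the use of vanishing cycles to study \(\pi_1\). What is new in Theorem~\ref{thm:A} is the computation of \(b_2\) and of the range of dimensions. For the values of \(b_2\) obtained from quotients in low dimension, see~\cite{FM,BGMM}.

Marquand~\cite{Mar} uses Mordell--Weil ranks, as we do, to compute \(b_2\) for a dual Prym fibration of dimension six. Her variety has \(b_2=17\) and \(120\) isolated singularities, like \(\tX\) for \(d=2\). We do not prove that the two are deformation equivalent. According to~\cite[Rmk.~5.5]{Car}, forthcoming work of Lin--Yamagishi treats a \(20\)-dimensional variety which should be close to the case \(d=9\). The smoothness of \(\tX\) over the general points of \(M^\sing\) is due to~\cite{AC} and~\cite[Ex.~5.4]{Car}.

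\subsection*{Outline}

Section~\ref{sec:sympl} collects general results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:prym}, which is independent of what follows. Section~\ref{sec:fixed} proves Theorem~\ref{thm:B}(i), Section~\ref{sec:sing} proves (ii) and (iii), and Section~\ref{sec:lattice} proves (iv).

\subsection*{Notation and conventions}

We work over \(\C\). The branch curve is \(B=f(R)\in|-2K_T|\). We write \(y\) and \(g\) for equations of \(R\) and \(B\), so that \(y^2=g\). The transcendental lattice of \(Y\) is \(T(Y)\). An orbifold is a variety with quotient singularities.

\section{Symplectic varieties}\label{sec:sympl}

We use the terminology of~\cite[\S1]{Car} and the following known results.

\begin{theorem}\label{thm:facts}
Let \((Y,\sigma)\) be a projective symplectic variety of dimension \(2n\).
\begin{enumerate}
\item Reflexive forms on \(Y\) extend to resolutions~\cite{GKKP} and have a functorial pull-back~\cite{Keb}. If \(\sigma\) generates their algebra and \(\pi_1(Y^\reg)=\{1\}\), then \(Y\) is irreducible symplectic.
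\item The iterated singular loci stratify \(Y\) into connected smooth \emph{leaves}. The form \(\sigma\) induces a symplectic form on each leaf, and Hamiltonian vector fields span its tangent spaces~\cite{Kal}.
\end{enumerate}
Assume now that \(Y\) is irreducible symplectic.
\begin{enumerate}[resume]
\item A surjection \(Y\to\PP^n\) with connected fibres is an equidimensional Lagrangian fibration~\cite[Thm.~3]{Sch}.
\item The Fujiki relation and the local Torelli theorem hold~\cite{BL}. In particular, \(H^2(Y_t,\Q)\) is a simple Hodge structure for a very general small locally trivial deformation \(Y_t\).
\item If \(Y\) is terminal, the reflection in a \(\Q\)-Cartier prime divisor of negative square is a locally trivial monodromy operator~\cite[\S3]{LMP}. By~\cite[Prop.~5.1]{AV}, it is induced by a homeomorphism of \(Y\) preserving \(Y^\reg\).
\end{enumerate}
\end{theorem}

We say that a class in \(H^2(Y^\reg,\Z)\) is \emph{trivial at} \(x\in Y\) if it vanishes on \(W^\reg\) for some analytic neighbourhood \(W\) of \(x\).

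\begin{lemma}\label{lem:local}
Restriction identifies \(H^2(Y,\Z)\) with the group of classes in \(H^2(Y^\reg,\Z)\) which are trivial at every point.
\end{lemma}

\begin{proof}
Let \(j\colon Y^\reg\to Y\) be the inclusion. Then \(j_*\Z=\Z\) by normality, and \(R^1j_*\Z=0\) because \(\pi_1(W^\reg)\) is finite for suitable small \(W\)~\cite{Bra}. The Leray spectral sequence gives the claim.
\end{proof}

\section{Relative Prym varieties and their second Betti numbers}\label{sec:prym}

This section proves Theorem~\ref{thm:A}. We describe the Prym fibration in codimension one, deduce \(b_2\), and then find the dimensions that occur.

\subsection{The fibration in codimension one}

Assume that \(\NS(S)=H^2(S,\Z)^\iota\), and let \(r\) be its rank. The surface \(T\) is rational, and we let \(B_1,B_2,\dots\) be the components of \(B\). Let \(L\) be \emph{\(5\)-jet ample}: the map \(H^0(L)\to\bigoplus_i L/\mathfrak m_{x_i}^{k_i}L\) is onto whenever the points \(x_i\) are distinct and \(\sum k_i=6\). This holds for a sum of five very ample classes and a globally generated one. It implies that \(L\) has degree at least \(5\) on every curve.

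For general \(\Gamma\in|L|\) and \(C=f^{-1}(\Gamma)\), the decomposition \(H^0(H)=H^0(L)\oplus H^0(L+K_T)\) gives
\[
n:=\dim|L|=p_a(C)-p_a(\Gamma)=\chi(L)-1.
\]
The fibre of \(P\to|L|\) over \(\Gamma\) is \(\ker(1+\iota^*)\subset\Pic^0(C)\), which is connected because the cover is ramified. The normalisation \(\mathcal P\) of \(P\) is a projective symplectic variety of dimension \(2n\) by~\cite[Prop.~1.1]{BCG}.

Let \(V_0\subset|L|\) be the set of smooth curves transverse to \(B\). Let \(Z_0\) consist of the curves whose only defect is one node off \(B\). For \(j\geq1\), let \(Z_j\) consist of those whose only defect is one simple tangency with \(B_j\). By jet ampleness, \(V=V_0\cup\bigcup_{j\geq0}Z_j\) is open with complement of codimension at least \(2\), and the \(Z_j\) are smooth irreducible divisors in \(V\).

Every \(\Gamma\in V\) is integral. Otherwise \(\Gamma=\Gamma_1+\Gamma_2\) with \(\Gamma_1\cdot\Gamma_2=1\) and \(\Gamma_i^2=L\cdot\Gamma_i-1\geq4\), against the Hodge index theorem. Since \(\Gamma\) meets \(B\) transversally somewhere, \(C\) is integral too. So \(M\) is smooth over \(V\), and hence so is the preimage \(P_V\subset P\) of \(V\). The sheaves \(\OO_C\) give a section of \(P_V\to V\).

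\begin{lemma}\label{lem:codim1}
The group \(\pi_1(P_V)\) is finite, and the fundamental group of a smooth fibre surjects onto it. In every connected \'etale cover of \(P_V\), the preimage of each \(Z_j\) is irreducible.
\end{lemma}

\begin{proof}
The fundamental group of a smooth fibre is the anti-invariant lattice \(N=H_1(C,\Z)^-\). Since there is a section and \(V\) is simply connected, \(\pi_1(P_V)\) is a quotient of the coinvariants of \(N\) under \(\pi_1(V_0)\). The total space of the curves \(C\) is a projective bundle over \(S\), so it has \(b_1=0\). By the global invariant cycle theorem \(N\) has no invariants. As \(N_\Q\) is self-dual, the coinvariants are finite.

The groups \(G_\Gamma=\ker(1+\iota^*)\subset\Pic^0(C)\) form a smooth family of dimension \(n\) over \(V\). Let \(\Gamma\in Z_j\), and let \(\nu\colon C^\nu\to C\) be the normalisation. The curve \(C\) has either two nodes exchanged by \(\iota\), or one node whose branches are exchanged. In both cases \(\nu^*\) maps \(G_\Gamma\), with kernel \(\mathbb G_m\), to the Prym variety of \(C^\nu\), which is connected of dimension \(n-1\). Thus \(G_\Gamma\) is connected. The fixed sheaves which are not locally free are push-forwards from \(C^\nu\), and form a set of dimension at most \(n-1\). So \(G_\Gamma\) is dense in the fibre. It remains to show that \(\pi_1(G_\Gamma)\to\pi_1(P_V)\) is onto for one \(\Gamma\in Z_j\).

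By jet ampleness there is a curve in \(|L|\) whose only defect is a cusp off \(B\) if \(j=0\), or a contact of order three with \(B_j\) if \(j\geq 1\). Its preimage has a cusp, which \(|L|\) deforms versally. A nearby smooth \(C\) therefore carries two vanishing cycles \(\delta,\delta'\), both attached to \(Z_j\), with \(\delta\cdot\delta'=1\). Define \(\eta,\eta'\in N\) by
\[
(\eta,\eta')=(\delta-\iota\delta,\ \delta'-\iota\delta')\ \text{ if } j=0,\qquad (\eta,\eta')=(\delta,\delta')\ \text{ if } j\geq1.
\]
The monodromy attached to \(\delta'\) acts on \(N\) by \(x\mapsto x\pm(x\cdot\delta')\eta'\). Taking \(x=\eta\) shows that \(\eta'\) dies in \(\pi_1(P_V)\). Let \(\Gamma\) be a point where \(\delta\) vanishes. Pushing loops into the smooth fibre identifies \(\pi_1(G_\Gamma)\) with \(N\cap\delta^\perp\). Since \(\delta\cdot\eta'=1\), we have \(N=(N\cap\delta^\perp)+\Z\eta'\), which finishes the proof.
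\end{proof}

\subsection{The second Betti number}

By Lemma~\ref{lem:codim1}, the universal cover of \(\mathcal P^\reg\) extends to a finite quasi-\'etale cover of \(\mathcal P\). Let \(Y\) be a \(\Q\)-factorial terminalisation of this cover.

\begin{theorem}\label{thm:b2}
The variety \(Y\) is irreducible symplectic, \(Y\to|L|\) is a Lagrangian fibration, and
\[
\pi_1(Y^\reg)=\{1\},\qquad \rho(Y)=2,\qquad b_2(Y)=24-r.
\]
\end{theorem}

\begin{proof}
The variety \(Y\) is symplectic. Its regular locus contains the universal cover of \(\mathcal P^\reg\) as a dense open subset, so it is simply connected. The zero section lifts to \(Y\) over \(V\). By Lemma~\ref{lem:codim1}, the generic fibre \(A\) of \(Y\to|L|\) is thus an abelian variety over \(k=\C(|L|)\), isogenous to the generic Prym variety. An isogeny in the opposite direction gives a dominant map \(\mathcal P\dashrightarrow Y\).

A general \(\xi\in S^{[n]}\) lies on a unique curve \(C\in f^*|L|\). The map \(S^{[n]}\dashrightarrow\mathcal P\), \(\xi\mapsto\OO_C(\xi-\iota\xi)\), is dominant because the Abel--Prym curve generates the Prym variety. Hence \(S^{[n]}\) dominates \(Y\), and Theorem~\ref{thm:facts}(i) shows that \(Y\) is irreducible symplectic. Moreover, \(T(Y)_\Q\) embeds in the simple Hodge structure \(T(S)_\Q\), so it has dimension \(22-r\).

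It remains to prove that \(\rho(Y)=2\). By Theorem~\ref{thm:facts}(iii), no divisor of \(Y\) lies over \(|L|\setminus V\). By Lemma~\ref{lem:codim1}, the vertical divisors then span a space of dimension one. So we must show that \(\Pic(A)\) has rank one.

The Picard group of the generic curve \(C_k\) is a quotient of \(\Pic(S)\), on which \(\iota\) acts trivially. Hence \(A(k)\) is torsion, and so is \(\Pic^0(A)\). Next, an endomorphism \(u\) of \(A\) defines a rational self-map of \(Y\), so \(u^*\sigma=c\,\sigma\) for some \(c\in\C\). Since \(\sigma\) identifies the Lie algebra of a smooth fibre with the cotangent space of the base, \(u\) acts on that Lie algebra as the scalar \(c\). If \(u\) is Rosati-symmetric, then \(c\) is real, so \(u\) acts on \(H_1\) of the fibre as \(c\), and \(c\in\Z\). Thus \(\NS(A)\) has rank one.
\end{proof}

\subsection{The dimensions which occur}

\begin{lemma}\label{lem:siegel}
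Fix \(k\geq1\). Every sufficiently large integer \(m\) can be written as \(m=a_1a_2-c(c+1)/2\) with \(c\geq k\) and \(a_1,a_2>c+k\).
\end{lemma}

\begin{proof}
A reduced positive binary form \((\alpha,\pm(2c+1),\gamma)\) of discriminant \(1-8m\) satisfies
\[
1\leq 2c+1\leq\alpha\leq\gamma,\qquad \alpha\gamma=2m+c(c+1).
\]
Halving an even one among \(\alpha,\gamma\) gives a solution with \(a_1,a_2\geq c+1\). Each solution arises from boundedly many forms, so Siegel's bound for class numbers~\cite{Sie} gives \(\gg m^{1/2-\epsilon}\) solutions.

Those with \(c<k\) number \(O(m^\epsilon)\), by the divisor bound. If \(a_i=c+j\) with \(1\leq j\leq k\), then \(a_i\) divides \(2m+j(j-1)\), and \(i,j,a_i\) determine the solution. These solutions also number \(O(m^\epsilon)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For \(b=23\) take smooth Beauville--Mukai systems. For \(b=22\) apply Theorem~\ref{thm:b2} to \(T=\PP^1\times\PP^1\) and \(L=\OO(a_1-1,a_2-1)\) with \(a_i\geq6\), so that \(n+1=a_1a_2\). A large integer which is not such a product has the form \(mp\) with \(p\) prime and \(m\leq5\). This gives the density statement.

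Let \(4\leq b\leq21\) and \(r=24-b\). We first find \((S,\iota)\) with invariant rank \(r\) such that \(T\) has a birational morphism \(\beta\) to the del Pezzo surface \(T_7\) of degree \(7\).

For \(r\leq16\), blow up the nodes of a plane sextic with \(r-1\) nodes, obtained by partially smoothing six general lines. For \(r=16+t\) with \(1\leq t\leq4\), take six lines with \(t\) triple points and \(15-3t\) nodes. Blow up all these points, and then the three points where the lines meet each exceptional curve over a triple point. In both cases we get a surface of Picard number \(r\) which dominates \(T_7\). The strict transforms of the sextic and of the first exceptional curves over the triple points form a smooth member of \(|-2K_T|\), and we let \(S\) be the double cover. A very general small deformation of \((S,\iota)\) has \(\NS(S)=H^2(S,\Z)^\iota\). The morphism \(\beta\) persists, because contractions of \((-1)\)-curves deform and \(T_7\) is rigid.

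Fix a \(5\)-jet ample \(L_0\). For \(N\) nef on \(T_7\), the class \(L=L_0+\beta^*N\) is \(5\)-jet ample. With \(L'=\beta_*L_0+N\), the difference \(\chi(L)-\chi(L')\) is independent of \(N\). There is a \(k\) such that every class of degree at least \(k\) on the three \((-1)\)-curves of \(T_7\) occurs as \(L'\). View \(T_7\) as a blow-up of \(\PP^1\times\PP^1\) with exceptional curve \(e\), and write \(L'=\OO(a_1-1,a_2-1)-ce\). The three degrees are \(c\), \(a_1-1-c\) and \(a_2-1-c\), and \(\chi(L')=a_1a_2-c(c+1)/2\). By Lemma~\ref{lem:siegel}, \(n=\chi(L)-1\) takes every large value. Theorem~\ref{thm:b2} concludes the proof.
\end{proof}

\section{The fixed locus of the Prym involution}\label{sec:fixed}

From now on \(T\) is a del Pezzo surface of degree \(2\leq d\leq9\), \(L=-K_T\), and \(f\) is very general. In this section we attach a sign to each stable fixed sheaf, show that it detects the isolated fixed points, and count these by means of theta characteristics. We use the following facts from~\cite[Prop.~3.2, Prop.~3.5, Lemma~4.1, Prop.~4.7, Thm.~4.10]{Car} and their proofs.

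\begin{enumerate}[label=(C\arabic*)]
\item Every proper subcurve of a member of \(|H|\) is pulled back from \(T\). The fixed locus of \(\iota\) in \(|H|\) consists of the point \(R\) and the hyperplane \(f^*|-K_T|\).
\item The regular locus of \(M\) is the stable locus \(M^s\), and is simply connected. The group \(H^2(M,\Z)\) has rank \(14+d\), and \(\tau\) acts trivially on it.
\item The only fixed component of codimension \(2\) is \(P\), and it contains \(M^\sing\). On \(J=\pi^{-1}(R)=\Pic^0(R)\) we have \(\tau=-1\), and the points of \(J[2]\) are isolated fixed points.
\end{enumerate}

\subsection{The sign of a fixed sheaf}

Fix an isomorphism of functors \(\tau^2\cong\mathrm{id}\), given by biduality and a linearisation of \(\OO_S(H)\). If \(F\) is stable and \(\varphi\colon F\to\tau F\) is an isomorphism, then \(\tau(\varphi)=\varepsilon(F)\varphi\) with \(\varepsilon(F)=\pm1\). We choose the linearisation so that \(\varepsilon=1\) at a general point of \(P\).

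\begin{lemma}\label{lem:trace}
Every stable one-dimensional sheaf \(F\cong\tau F\) satisfies
\[
2+\tr\bigl(d\tau\mid\Ext^1(F,F)\bigr)=\varepsilon(F)\,c_1(F)\cdot R.
\]
Consequently:
\begin{enumerate}
\item a fixed point of \(M^s\) lies in \(P\) if \(\varepsilon=1\), and is isolated if \(\varepsilon=-1\);
\item if \(F_1\) is a stable summand of a point of \(M^\sing\) and \(c_1(F_1)=f^*D_1\), then \(\tau F_1\cong F_1\), \(\varepsilon(F_1)=1\), \(d\tau=\mathrm{id}\) on \(\Ext^1(F_1,F_1)\), and \(-K_T\cdot D_1=D_1^2+2\).
\end{enumerate}
\end{lemma}

\begin{proof}
The involution \(\psi\mapsto\tau(\psi)\) of
\[
\Ext^*(F,\tau F)=H^*\bigl(S,F^\vee\otimes^{\mathbf L}\iota^*F^\vee(-H)[1]\bigr)
\]
comes from the \(\iota\)-linearisation which exchanges the two factors. Along \(R\), its character is \(\pm(\Sym^2-\wedge^2)(F^\vee|_R)\), twisted by a line bundle. This class has rank \(0\) and degree \(\pm2c_1(F)\cdot R\). The normal bundle contributes a factor \(1/2\) to the holomorphic Lefschetz formula. So the supertrace is \(\pm c_1(F)\cdot R\), with a sign independent of \(F\).

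Transported to \(\Ext^*(F,F)\) by \(\varphi\), the involution is \(\varepsilon(F)\) times the map \(e\mapsto\varphi^{-1}\tau(e)\varphi\). This map is \(1\) on \(\Ext^0\). It is \(-d\tau\) on \(\Ext^1\), as for any duality, and it is \(1\) on \(\Ext^2\), as \(\tau\) is symplectic. This proves the formula up to a universal sign. At a general point of \(P\) both sides equal \(2d\), which fixes the sign.

For \(F\in M^s\), the invariant part of the tangent space now has dimension \(d+\varepsilon(F)d\). So (i) follows from (C3).

For (ii), note that \(\tau\) preserves the Mukai vector \(\vv_1=(0,f^*D_1,K_T\cdot D_1)\) of \(F_1\), and likewise for the other summands. Replace all summands with vector \(\vv_1\) by an arbitrary stable sheaf \(F'\) with that vector. The resulting point is singular, hence fixed, so \(\tau F'\cong F'\). Thus \(d\tau=\mathrm{id}\), and the formula reads \(2D_1^2+4=-2\varepsilon(F_1)K_T\cdot D_1\). The left side is positive, which gives the remaining claims.
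\end{proof}

\begin{lemma}\label{lem:pfaffian}
Let \(F\in M^s\) be fixed, with \(\varepsilon(F)=-1\) and Fitting support \(f^*\Gamma\). Then every stalk of \(F|_R\) has the form \(Q\oplus Q\). In particular \(\Gamma|_B=2\Theta\) for an effective divisor \(\Theta\) on \(B\cong R\), and the ideal of \(\Theta\) annihilates \(F|_R\).
\end{lemma}

\begin{proof}
The section \(y\) is a non-zero-divisor on \(F\). So \(\varphi\) restricts to a perfect pairing on the torsion sheaf \(F|_R\), with values locally in \(\C(R)/\OO_R\). Its symmetry is \(\varepsilon(F)\) times a universal sign. At a general point of \(P\) the stalks have length one, so the pairing is symmetric. For \(\varepsilon=-1\) it is therefore alternating. A torsion module over a discrete valuation ring with a perfect alternating pairing has the form \(Q\oplus Q\). Finally, the length of the stalk is the local intersection number of \(\Gamma\) and \(B\).
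\end{proof}

\subsection{Everywhere tangent anticanonical curves}

\begin{lemma}\label{lem:theta}
Let \(\Gamma\in|-K_T|\) satisfy \(\Gamma|_B=2\Theta\). Then either \(T\cong\PP^1\times\PP^1\) and \(\Gamma\) is twice a conic, or \(\Gamma\) is smooth and \(\Theta\) is reduced. There are \(2^d(2^{d+1}-1)\) curves of the second kind.
\end{lemma}

\begin{proof}
Write \(\Gamma=2\Gamma_0+\Gamma_1\) with \(\Gamma_1\) reduced. If \(\Gamma_1=0\) we are in the first case. A proper subcurve \(\Gamma'\subset\Gamma\) has \(h^1(\OO_{\Gamma'})=h^0(K_T+\Gamma')=0\). So if \(\Gamma_0\) and \(\Gamma_1\) are both non-zero, then \(\Gamma_1\) is a forest of smooth rational curves. One of its components meets the others in at most one point. This component has even intersection with \(B\) at all other points, and hence at all points. Its preimage then splits into two curves exchanged by \(\iota\), contradicting (C1).

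So we may assume that \(\Gamma\) is reduced. The restriction \(H^0(T,-2K_T)\to H^0(\Gamma,-2K_T)\) is onto, and its target has dimension \(2d\). We count the conditions imposed on \(g|_\Gamma\).

Suppose that \(\Gamma\) is singular, with \(k\) components of anticanonical degrees \(d_1,\dots,d_k\). These are rational, and such curves depend on at most \(\sum(d_i-1)=d-k\) parameters. The pull-back of \(g\) to the normalisation lies in \(W=\bigoplus H^0(\PP^1,\OO(2d_i))\), and has even order away from the points over \(\Gamma^\sing\). Such elements form finitely many irreducible cones of dimension at most \(d+k\), with equality only for the cone of squares. That cone spans \(W\), so it is not contained in the proper subspace \(H^0(\Gamma,-2K_T)\). We get at least \(d-k+1\) conditions on \(g\). So this case does not occur for general \(B\).

If \(\Gamma\) is smooth, then \(g|_\Gamma\) is the square of a section of one of four line bundles of degree \(d\). This imposes \(d\) conditions, and at least \(d+1\) if \(\Theta\) is non-reduced. As \(\dim|-K_T|=d\), a general \(B\) admits finitely many such \(\Gamma\), all with \(\Theta\) reduced.

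Restriction identifies \(|-K_T|\) with \(|K_B|\). So our curves correspond to the effective divisors of theta characteristics on \(B\), which has genus \(d+1\). Double conics correspond to \(\OO_B(1,1)\), which has \(h^0=4\). By finiteness, every other theta characteristic has \(h^0\leq1\). The curves of the second kind are therefore in bijection with the odd theta characteristics.
\end{proof}

\begin{lemma}\label{lem:quadric}
If \(T\cong\PP^1\times\PP^1\) and \(\Gamma_0\) is a conic, no fixed point \(F\in M^s\) with support \(2f^*\Gamma_0\) has \(\varepsilon(F)=-1\).
\end{lemma}

\begin{proof}
Suppose that \(F\) is such a sheaf, and let \(\gamma\) be an equation of \(\Gamma_0\). By Lemma~\ref{lem:pfaffian}, \(\gamma F\subset yF\). The map \(\gamma/y\colon F\to F(-f^*\Gamma_0)\) vanishes by stability. Hence \(G=f_*F\) is a torsion-free sheaf of rank \(4\) on \(\Gamma_0\), which is smooth or has one node.

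By duality for \(f\), the map \(\varphi\) gives a perfect pairing on \(G\) with values in a line bundle, for which \(y\) is skew-adjoint. At a general point of \(P\) the corresponding pairing is alternating, for otherwise \(\det y=-g\) would locally be the square of a Pfaffian. So in our case it is symmetric.

Generically \(\mathfrak{so}(G)\) is the sum of a self-dual and an anti-self-dual part. Since \(y^2\) is a non-zero scalar, \(y\) lies in one of them. On each component of \(\Gamma_0\), choose the volume form for which \(y\) is self-dual. Let \(\mathfrak s\subset\mathcal{E}nd(G)\) be the saturated rank \(3\) subsheaf of anti-self-dual elements. It commutes with \(y\).

We claim that the volume form is regular on \(G\). Its square is the Gram determinant, so we need only compare its values on the two branches at the node. If \(G\) is not free there, all Gram determinants vanish at the node, and both values are \(0\). If \(G\) is free, then \(y\) does not vanish at the node, since \(y^2=g\) and \(B\) is smooth. As \(y\) is self-dual on both branches, the orientations agree. This proves the claim.

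It follows that the orthogonal projection onto the anti-self-dual part, which sends \(a\otimes b\) to a multiple of \(a\wedge b-*(a\wedge b)\), maps \(G\otimes G^\vee\) into \(\mathfrak s\). On the Gorenstein curve \(\Gamma_0\), the trace pairing gives surjections \(G\otimes G^\vee\to\mathcal{E}nd(G)^\vee\to\mathfrak s^\vee\). Hence \(\mathfrak s^\vee\subset\mathfrak s\). By duality \(\chi(\mathfrak s)+\chi(\mathfrak s^\vee)=6\), so \(h^0(\mathfrak s)\geq3\). These sections are traceless endomorphisms of \(F\), contradicting stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
By (C3) and Lemma~\ref{lem:trace}, the fixed points outside \(P\) are isolated, and they are the stable fixed sheaves with \(\varepsilon=-1\). There are \(2^{2d+2}\) of them over \(R\). By the last three lemmas, the others are supported on curves \(C=f^{-1}(\Gamma)\), with \(\Gamma\) of the second kind in Lemma~\ref{lem:theta}.

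Such a curve \(C\) is integral by (C1), and has \(d\) nodes, all on \(R\). Its normalisation \(\nu\colon C^\nu\to C\) is an \'etale double cover of the genus one curve \(\Gamma\). By Lemma~\ref{lem:pfaffian}, a sheaf with \(\varepsilon=-1\) is not locally free at any node, so it has the form \(\nu_*N\). The sheaves of this form are a torsor under \(\Pic^0(C^\nu)\), on which \(\tau\) has linear part \(-\iota^*=-1\). So four of them are fixed, and they differ by the elements \(\eta\in\Pic^0(C^\nu)[2]\).

Twisting by \(\eta\) multiplies \(\varepsilon\) by the eigenvalue of \(\iota\) on a trivialising section of \(\eta\otimes\iota^*\eta\). This bundle is the pull-back of \(\Nm(\eta)\), so the eigenvalue is \(1\) exactly when \(\Nm(\eta)\) is trivial. The norm is an isogeny of degree \(2\). Hence exactly two of the four sheaves have \(\varepsilon=-1\), and the total is
\[
2^{2d+2}+2\cdot2^d(2^{d+1}-1)=N_d.\qedhere
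\]
\end{proof}

\section{Singularities of the terminalisation}\label{sec:sing}

We now study \(\phi\colon\tX\to X\) along its exceptional divisor. A local computation produces the non-quotient singularities, and a Hodge-theoretic argument excludes singularities in the remaining degrees.

Let \(\Sigma\subset X\) be the image of \(P\). By~\cite[\S5.2]{Car}, \(\phi\) has a single exceptional divisor \(E\), which resolves the transverse \(A_1\)-singularity along the image of \(P\cap M^s\), and \(-E\) is \(\phi\)-ample. Thus \(\tX=\Proj_X\bigoplus_m\mathscr I_\Sigma^{(m)}\), where \(\mathscr I_\Sigma^{(m)}\) is the symbolic power. So the singularities of \(\tX\) over a point \(x\in X\) depend only on \(\widehat\OO_{X,x}\).

\subsection{Cycles of rational curves}

For \(k\geq3\), let \(V_1,\dots,V_k\) be symplectic planes. Set
\[
\mathfrak M_k=\{(x_i,y_i)\in\textstyle\prod V_i^{2}\mid x_1\wedge y_1=\dots=x_k\wedge y_k\}/\!/\mathbb T,
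\]
where \(\mathbb T=\{t\in\mathbb G_m^k\mid\prod t_i=1\}\) acts by \((t_ix_i,t_i^{-1}y_i)\). Write \(\lambda\) for the common value of \(x_i\wedge y_i\), and \(\tau_0\) for the involution exchanging each \(x_i\) with \(y_i\).

\begin{lemma}\label{lem:cycle}
Let \(F\in M\) be a sum of \(k\geq3\) pairwise non-isomorphic stable sheaves. Then the completion of \((M,\tau)\) at \(F\) is isomorphic to that of \((\mathfrak M_k\times\C^{2d-2k},\tau_0\times\mathrm{id})\) at the origin.
\end{lemma}

\begin{proof}
Write \(c_1(F_i)=f^*D_i\) for the summands. For \(i\neq j\) we have \(\dim\Ext^1(F_i,F_j)=2D_i\cdot D_j\), and Lemma~\ref{lem:trace}(ii) gives \(\sum_{j\neq i}D_i\cdot D_j=2\). The intersection graph of the \(D_i\) is connected since \(-K_T\) is ample, so it is a cycle. Number it cyclically and put \(V_i=\Ext^1(F_i,F_{i+1})\).

All \(\varepsilon(F_i)\) equal \(1\), so \(\tau\) induces a symplectic involution of \(\Ext^1(F,F)\). It fixes each \(\Ext^1(F_i,F_i)\) pointwise and identifies \(\Ext^1(F_{i+1},F_i)\) with \(V_i\). Under this identification the Serre pairing becomes alternating. The quiver model of \(M\) at \(F\), see~\cite[\S2.3]{Car}, is therefore \(\mathfrak M_k\times\C^{2d-2k}\).

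Filter the completed local ring by order of vanishing on the Kuranishi space. Then \(\tau\) and \(\tau_0\) agree on the associated graded ring. So \(\tau\tau_0\) is pro-unipotent, and its square root conjugates \(\tau_0\) to \(\tau\).
\end{proof}

The next computation was suggested by the description of \(\Omin\) as the Moore--Tachikawa variety of \(\mathrm{SL}_2\) with four punctures~\cite{MoT}.

\begin{proposition}\label{prop:D4}
Let \(I\) be the ideal of the codimension \(2\) singular locus of \(\mathfrak X=\mathfrak M_4/\tau_0\). The affine chart of \(\Proj\bigoplus I^{(m)}\) defined by \(\lambda^2\in I\) is isomorphic to \(\Omin\).
\end{proposition}

\begin{proof}
The locus in question is the image of \(\{x_i=y_i\text{ for all }i\}\), which is irreducible. Let \(E\) be the exceptional divisor over it. The ring of the chart consists of the functions on \(\mathfrak X\setminus\{\lambda^2=0\}\) without a pole along \(E\).

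Give \(W_1=V_1\otimes V_2\) the product form, and \(W_2=V_3\otimes V_4\) the negative of the product form. Then \(\Omin\subset\wedge^2(W_1\oplus W_2)\) is the cone over the Grassmannian of isotropic planes. It is factorial of dimension \(10\). Let \(t\) be the quadratic function on it given by the norm of the \(\wedge^2W_1\)-component. It is invariant under \(\prod\mathrm{SL}(V_i)\), and there are no invariant linear functions. So \(\{t=0\}\) is a prime divisor.

The vectors
\[
u=x_1\otimes x_2+y_3\otimes y_4,\qquad u'=y_1\otimes y_2+x_3\otimes x_4
\]
are isotropic and orthogonal. For \(\lambda\neq0\), the element \(\xi=u\wedge u'/\lambda\in\Omin\) is invariant under \(\mathbb T\) and \(\tau_0\), and \(t(\xi)=-\lambda^2\).

Conversely, let \(\xi\in\Omin\) and \(\lambda\neq0\) satisfy \(t(\xi)=-\lambda^2\). The plane of \(\xi\) contains exactly two lines whose projections to \(W_1\) and \(W_2\) are isotropic. Choose generators \(u,u'\) with \(u\wedge u'=\lambda\xi\). Their \(W_1\)-components have product \(\pm\lambda^2\), and exactly one ordering of the lines gives the plus sign. Isotropic vectors of \(W_1\) and \(W_2\) are decomposable tensors. So \(u,u'\) have the above form with \(x_i\wedge y_i=\lambda\), and the \((x_i,y_i)\) are unique up to \(\mathbb T\). Hence \(\xi\) identifies \(\mathfrak X\setminus\{\lambda^2=0\}\) with \(\Omin\setminus\{t=0\}\).

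It remains to see that \(E\) corresponds to \(\{t=0\}\). Up to constants, the components of \(\xi\) are
\[
x_iy_i\in\Sym^2V_i\qquad\text{and}\qquad(x_1\otimes\dots\otimes x_4-y_1\otimes\dots\otimes y_4)/\lambda.
\]
They lie in \(\lambda^{-2}I\), so \(\xi\) is regular on the chart and maps \(E\) into \(\{t=0\}\). Take the arcs \(x_i=p_i+sq_i\), \(y_i=p_i-sq_i\) with \(p_i\wedge q_i=1\). They have \(\lambda=-2s\), so they converge in the chart to points of \(E\). The components of \(\xi\) converge to \(p_i^2\) and \(-\sum_ip_1\otimes\dots\otimes q_i\otimes\dots\otimes p_4\). These limits depend on nine parameters: eight from the \(p_i\), and one from \(q_1\mapsto q_1+cp_1\). So \(E\) dominates \(\{t=0\}\), and the two valuations agree.
\end{proof}

\subsection{Smoothness in degree nine}

The following argument adapts the comparison of second Betti numbers used for absolutely trianalytic subvarieties in~\cite{SV}.

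\begin{proposition}\label{prop:nine}
If \(d=9\), then \(\tX\) is smooth along \(E\).
\end{proposition}

\begin{proof}
Write \(\vv=3\vv_0\) and \(M_0=M_{\vv_0}(S,H)\), a fourfold of \(\mathrm{K3}^{[2]}\)-type. Suppose that \(E\) meets \(\tX^\sing\). The singularities off \(E\) are isolated, so \(E\) contains a closed leaf \(Z\). Its image \(\phi(Z)\) lies in \(M^\sing\subset\Sigma\), and is preserved by the Hamiltonian flows of local functions on \(X\).

The polystable strata are the leaves of \(M\)~\cite[\S2.4]{Car}. Those in \(M^\sing\) are pointwise fixed, so local functions on them extend to \(\tau\)-invariant functions, and the flows above are transitive on them. Thus \(\phi(Z)\) is the closure of a stratum. It is not all of \(M^\sing\), by~\cite[Ex.~5.4]{Car}. The remaining strata parametrise sums of three points of \(M_0\). So the normalisation \(Z'\) of \(\phi(Z)\) is \(\Sym^3M_0\), \(M_0^2\) or \(M_0\).

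The symplectic form of \(Z\) is pulled back from \(Z'\), so \(Z\to Z'\) is generically finite and crepant. Its Stein factorisation is a quasi-\'etale cover of \(Z'\), hence a quotient of some \(M_0^k\) by a group of permutations of the factors. Such a quotient is \(\Q\)-factorial and terminal, so it equals \(Z\). As \(Z\) is smooth, \(Z\cong M_0^k\) with \(k\geq1\).

A closed leaf deforms along every locally trivial deformation of \(\tX\), and small deformations of \(M_0^k\) are products of deformations of \(M_0\). So a very general deformation \(\tX_t\) contains a fourfold of \(\mathrm{K3}^{[2]}\)-type. Restriction to it is non-zero on \(H^2(\tX_t,\Q)\), hence injective by Theorem~\ref{thm:facts}(iv). This is impossible, since \(b_2(\tX)=24>23\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii), (iii)}]
By (C2), the dense open subset \((M^s\setminus M^\tau)/\tau\) of \(\tX^\reg\) has fundamental group \(\Z/2\). Its double cover ramifies along \(E\), so a meridian of \(E\) generates this group. This proves (ii).

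By part (i), \(\tX\setminus E\) has exactly \(N_d\) singular points, of type \(\C^{2d+2}/\{\pm1\}\). Proposition~\ref{prop:nine} settles \(d=9\). Sums of three distinct stable sheaves occur in that degree. By Lemma~\ref{lem:cycle}, \(\tX\) is therefore smooth over such sums in every degree. It is smooth over sums of two distinct stable sheaves by~\cite[Ex.~5.4]{Car}. For \(d=2,3\), every anticanonical curve is reduced with at most three components, so \(M^\sing\) has no other points.

For \(4\leq d\leq8\), the system \(|-K_T|\) contains a cycle of four smooth rational curves. On the blow-up of \(\PP^2\) at a point, take the exceptional curve, a line and two fibres. On a blow-up of \(\PP^1\times\PP^1\) at \(8-d\) points, take the strict transform of a quadrilateral of rulings with the points on different sides. The preimages of the four curves are integral by (C1). Line bundles of suitable degree on them give a point as in Lemma~\ref{lem:cycle}, with \(k=4\). By Proposition~\ref{prop:D4}, \(\tX\) has a singularity of type \(\Omin\times\C^{2d-8}\). This is not a quotient singularity, because \(\Omin\) is singular and \(\Omin\setminus\{0\}\) is simply connected.
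\end{proof}

\section{The Beauville--Bogomolov--Fujiki lattice}\label{sec:lattice}

In this section we compute \(H^2(\tX,\Z)\) using Lemma~\ref{lem:local}. We treat the isolated fixed points directly. A monodromy reflection then handles all points of \(E\), without any knowledge of the singularities there.

\subsection{The lattice of the moduli space}

On the Mukai lattice \((\widetilde H(S,\Z),\langle\,,\rangle)\), consider the involution \(c^\dagger=\iota^*(c^\vee e^{-H})\). Explicitly,
\[
(r,c,s)^\dagger=(r,\,-\iota^*c-rH,\,s+c\cdot H+rd).
\]
Under the Mukai morphism \(\vv^\perp\to H^2(M^s,\Z)\) it corresponds to \(\tau^*\)~\cite[Rmk.~4.6]{Car}. Its anti-invariant lattice is \(\{(0,f^*D,K_T\cdot D)\}\cong\NS(T)(2)\), which contains \(\vv\). Let \(\Lambda\) be its invariant lattice. By unimodularity,
\[
2\Lambda^\vee=\{c+c^\dagger\mid c\in\widetilde H(S,\Z)\}.
\]
The lattice \(\Lambda\) contains \(T(S)\) and the class \(\ell=\pm(0,0,1)\) of \(\pi^*\OO(1)\). Since \(f^*\NS(T)\) is primitive, there is \(c\in H^2(S,\Z)\) with \(f_*c=K_T\). So \(\Lambda\) also contains a class \(\theta=\pm(1,c,0)\) with \(\langle\theta,\ell\rangle=1\).

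Fix a general pencil in \(|H|\) through \(R\), and a base point \(x_0\). All its members are integral. Let \(S'\) be the blow-up of the base points, and let
\[
a\colon S'\to M^s,\qquad (x\in C)\mapsto\mathscr I_{x/C}(x_0)
\]
be the Abel map. Grothendieck--Riemann--Roch gives three restrictions of a class \(\alpha=(r,c,s)\in\vv^\perp_\Q\):
\begin{itemize}
\item on a smooth fibre of \(\pi\), it is \(\pm r\) times the principal polarisation;
\item on the section \(\{\OO_C\}\) over the pencil, it has degree \(\pm(r+s)\);
\item if \(r=s=0\), then \(a^*\alpha=\pm c\).
\end{itemize}

\begin{lemma}\label{lem:Lambda}
The Mukai morphism identifies \(\Lambda\) with \(H^2(M,\Z)\), and this group is primitive in \(H^2(M^s,\Z)\).
\end{lemma}

\begin{proof}
Suppose that \((r,c,s)\in\vv^\perp_\Q\) is integral on \(M^s\). The first two restrictions give \(r,s\in\Z\). The divisibility of \(H\) divides \(d\), so we may subtract an element of \(\vv^\perp\) to get \(r=s=0\). The third restriction then shows that \(c\) is integral. Thus \(\vv^\perp\) embeds primitively in \(H^2(M^s,\Z)\).

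Let \(\psi\colon M^+\to M\) be the moduli space for a nearby generic polarisation. Then \(H^2(M^+,\Z)=\vv^\perp\) by~\cite{PR}. The fibres of \(\psi\) are simply connected by~\cite{Tak}, so \(R^1\psi_*\Z=0\) and \(R^2\psi_*\Z\) is torsion-free. Hence \(H^2(M,\Z)\) is primitive in \(\vv^\perp\). By (C2), it is contained in \(\Lambda\) and has the same rank.
\end{proof}

\subsection{Characters at the isolated fixed points}

Since \(M\) is simply connected, the topological line bundle of class \(\alpha\in\Lambda\) has a \(\tau\)-linearisation, which we normalise to be trivial along \(P\). It acts at an isolated fixed point \(p\) by \((-1)^{w_p(\alpha)}\), where \(w_p\colon\Lambda\to\Z/2\) is a homomorphism. For example, \(w_p(\ell)=1\) if \(p\in J\), and \(w_p(\ell)=0\) otherwise. If \(z\) is a path from \(p\) to \(p'\) and \(z-\tau z=\partial\Delta\), then the holonomy of an invariant connection gives
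\begin{equation}\label{eq:holonomy}
w_p(\alpha)-w_{p'}(\alpha)\equiv\int_{\Delta+\tau\Delta}\alpha\pmod 2.
\end{equation}

\begin{proposition}\label{prop:char}
The value \(w_p(\alpha)\) is independent of the isolated fixed point \(p\) if and only if \(\alpha\in2\Lambda^\vee\). In that case it equals \(\langle\alpha,\alpha\rangle/2\) modulo \(2\).
\end{proposition}

\begin{proof}
Let \(\alpha=c+c^\dagger\). The determinant of the index bundle defined by \(c\) is a topological line bundle \(\mathscr L_c\) on the stack of stable sheaves. Scalar automorphisms act on it with weight \(m=\pm\langle c,\vv\rangle\). The bundle \(\mathscr L_c\otimes\tau^*\mathscr L_c\) has weight zero, so it descends to \(M^s\), where it has class \(\alpha\). Exchanging the factors linearises it. At a fixed point \((F,\varphi)\), this linearisation acts as the automorphism \(\tau(\varphi)^{-1}\varphi\) does on \(\mathscr L_c\), that is, by \(\varepsilon(F)^m\). By Lemma~\ref{lem:trace}, \(w_p(\alpha)\equiv\langle c,\vv\rangle\) for every \(p\). Writing \(c-c^\dagger=(0,f^*D,K_T\cdot D)\), we find
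\[
\langle c,\vv\rangle=-K_T\cdot D\equiv D^2\equiv\langle c,c^\dagger\rangle\equiv\langle\alpha,\alpha\rangle/2\pmod 2.
\]

Conversely, assume that \(w_p(\alpha)\) is constant, where \(\alpha=(r,c,s)\). Choose a real \(2\)-subtorus of \(J\) on which the principal polarisation has degree one. The degree \(\pm r\) of \(\alpha\) on it is congruent to the sum of the \(w_p(\alpha)\) over its four fixed points, so \(r\) is even. After subtracting a multiple of \((1,0,0)+(1,0,0)^\dagger\), we may assume that \(\alpha=t+s\ell\) with \(t\in T(S)\). Then \(w_p(t)\) is constant on \(J[2]\).

We claim that \(t\cdot u\) is even for every \(u\in T(S)\). Since \(f_*u=0\), the class \(u\) is represented by a cycle \(\Delta_0-\iota\Delta_0\). As \(H_1(T,B;\Z)=0\), we may add an invariant chain to \(\Delta_0\) so that \(\partial\Delta_0\) lies in \(R\). We may also assume that \(\Delta_0\) avoids the base points of the pencil. The cycle \(a(\partial\Delta_0)\) is homologous in \(J\) to \(z-\tau z\), where \(z\) is a segment from \(0\) to a point of \(J[2]\). Adding a chain in \(J\) to \(a(\Delta_0)\), we get \(\Delta\) with \(\partial\Delta=z-\tau z\).

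Let \(\sigma_M\) be the holomorphic form whose class corresponds to that of \(\sigma_S\). It is \(\tau\)-invariant and vanishes on \(J\), so
\[
\int_{\Delta+\tau\Delta}\sigma_M=2\int_{\Delta_0}a^*\sigma_M=\pm2\int_{\Delta_0}\sigma_S=\pm\int_u\sigma_S.
\]
A rational linear form on \(T(S)\) is determined by its value on \(\sigma_S\). Hence \(\int_{\Delta+\tau\Delta}t=\pm t\cdot u\), and~\eqref{eq:holonomy} proves the claim.

Thus \(t\in2T(S)^\vee\), so \(t=c'-\iota^*c'\) for some \(c'\in H^2(S,\Z)\). Subtracting \((0,c',0)+(0,c',0)^\dagger\) leaves a multiple of \(\ell\). By Theorem~\ref{thm:B}(i) there are isolated fixed points both in \(J\) and outside \(J\), so this multiple is even.
\end{proof}

\subsection{The lattice of the terminalisation}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iv)}]
Put \(e=[E]/2\). There is an orthogonal decomposition \(H^2(\tX,\Q)=\Lambda_\Q\oplus\Q e\).

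We first compute \(q\). The Fujiki relation on \(M\) holds for the Mukai pairing~\cite{PR}. Its constant is \((2d+1)!!\), because \(\int_M\theta^{d+1}\ell^{d+1}=(d+1)!\). Integrals on \(X\) are half of those on \(M\), so our scaling gives \(q(\alpha)=\langle\alpha,\alpha\rangle/2\) on \(\Lambda\). Polarising the Fujiki relation on \(\tX\) gives \(\int E^2\theta^d\ell^d=d!\,q(E)\). On the other hand, the Prym varieties are polarised of type \((1,\dots,1,2)\), so
\[
\int_{\tX}E^2\theta^d\ell^d=-2\int_P\theta^d\ell^d=-4\,d!.
\]
Hence \(q(e)=-1\). We will show that \(H^2(\tX,\Z)\) equals
\[
\tL=\{x\in2\Lambda^\vee\oplus\Z e\mid q(x)\in2\Z\}.
\]

The group \(H^2(\tX^\reg,\Z)\) is torsion-free by part (ii). It contains \(e\), because \(\tX^\reg\) has a double cover branched along \(E\). It contains \(\Lambda\), because the linearised bundles descend to the complement of the isolated fixed points in \(X\). For \(x\in\tX\), let \(K_x\subset\Lambda\oplus\Z e\) be the subgroup of classes trivial at \(x\). If \(x\) is an isolated fixed point, then \(K_x=\{\alpha+ke\mid k\equiv w_x(\alpha)\}\). Otherwise \(K_x\supset\Lambda\). By Proposition~\ref{prop:char}, \(\tL\) is the intersection of the \(K_x\) over the isolated fixed points.

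Let \(\alpha+ke\in H^2(\tX,\Z)\), with \(\alpha\in\Lambda_\Q\) and \(k\in\Q\). Its degree on a general fibre of \(E\to\Sigma\) is \(-k\), so \(k\in\Z\). Then \(\alpha\) is integral on \(\tX^\reg\), hence on \(M^s\setminus M^\tau\), hence on \(M^s\). By Lemma~\ref{lem:Lambda}, \(\alpha\in\Lambda\). Therefore \(H^2(\tX,\Z)\subset\tL\).

For the other inclusion, consider \(\pi^{-1}(f^*|-K_T|)\). This is a prime divisor of \(M\) which contains \(P\) and is smooth at its general point. The strict transform of its image is thus a prime divisor \(D\subset\tX\) of class \(\ell-e\), with \(q(D)=-1\). The reflection
\[
R_D(x)=x+2q(x,D)D
\]
preserves \(\Lambda\oplus\Z e\). It also preserves \(\tL\), since \(q(\tL,D)\subset\Z\) and \(2D\in\tL\). By Theorem~\ref{thm:facts}(v), it is induced by a homeomorphism \(h\) preserving \(\tX^\reg\), so \(K_x=R_D(K_{h(x)})\) for all \(x\).

If \(x\) or \(h(x)\) is an isolated fixed point, it follows that \(K_x\supset\tL\). Otherwise \(K_x\) contains both \(\Lambda\) and \(R_D(\theta)=\theta+D\), so \(K_x=\Lambda\oplus\Z e\). Lemma~\ref{lem:local} now gives \(\tL\subset H^2(\tX,\Z)\).

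Finally, \(\Lambda\) is even and \(2\)-elementary of signature \((3,11+d)\), and its discriminant form is opposite to that of \(\NS(T)(2)\). By~\cite[Thm.~3.6.2]{Nik},
\[
\Lambda\cong U^i\oplus E_8(-1)^j\oplus I(2),
\]
where \(I=U\) if \(T\cong\PP^1\times\PP^1\), and \(I=I_{3-i,\,9-4j}\) otherwise. In both cases
\[
(2\Lambda^\vee\oplus\Z e,\,q)\cong U(2)^i\oplus E_8(-2)^j\oplus I_{3-i,\,10-4j},
\]
and \(\tL\) is its even sublattice. For \(d\leq8\) the last summand has rank at least \(3\), so the form on \(\tL\) is primitive. For \(d=9\) we have \(D_{0,2}=\langle-2\rangle^2\), and \(\tL\cong I_{3,21}(2)\).
\end{proof}

\begin{remark}[What remains open]
The threshold in Theorem~\ref{thm:A}(i) is ineffective, because it rests on Siegel's theorem. We do not know whether \(b_2=22\) occurs in every large even dimension, whether \(b_2=24\) occurs in infinitely many dimensions, or whether \(b_2\geq25\) occurs at all. For \(4\leq d\leq8\) we have not listed all singularities of \(\tX\) along \(E\). The two varieties of degree \(8\) have the same lattice, the same Fujiki constant and the same number of singular points off \(E\). This suggests, but does not prove, that they are deformation equivalent, which is asked in~\cite[Rmk.~5.5]{Car}.
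\end{remark}

\end{document}
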